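\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Tpm}{\mathbb T_{\pm}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\hX}{\widehat X}
\newcommand{\ls}{\triangleleft}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\xrightarrow{+}}
\newcommand{\na}{\xrightarrow{-}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\st}{st}

\begin{document}

\title{Characterization of signed tropical hemispaces by lexicographic halfspaces}
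\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hemispace is a convex set with convex complement. Katz, Nitica and Sergeev characterized the hemispaces of the tropical orthant, but only a partial description has been available in the whole signed tropical space. We give a complete characterization, valid over every totally ordered abelian group, in every dimension, and with any set of coordinates required to be nonnegative. The hemispaces are exactly the halfspaces with coefficients in an ordered extension of the group, with a coset rule for breaking ties. Equivalently, they are described by matrices that satisfy a transitivity condition and a rank-one condition. Over the reals we obtain a unique lexicographic normal form, and we count the hemispaces with a given closure. We also describe the hemispaces of arbitrary tropical semimodules, and we prove that the Carath\'eodory number of the $n$-dimensional signed tropical space is $2^n$.
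\end{abstract}

\maketitle

\section{Introduction}

\emph{Tropical algebra} can be built on any totally ordered abelian group $G$, which we write multiplicatively. Adjoining a least element $0$ to $G$ and putting $\alpha\oplus\beta:=\max(\alpha,\beta)$, one obtains a semifield $\T$. For $G=\R_{>0}$, which we call the \emph{real case}, this is the max-times semifield, an isomorphic copy of the max-plus semifield. A subset of $\T^n$ is \emph{tropically convex} if together with $x$ and $y$ it contains all points $\lambda x\oplus\mu y$ with $\lambda\oplus\mu=1$. This notion goes back to Zimmermann~\cite{Zim}; see also Cohen et al.~\cite{CGQ} and Develin and Sturmfels~\cite{DS}.

As no element of $\T$ is negative, $\T^n$ is the analogue of an orthant. The analogue of the whole space is $\Tpm^n$, where $\Tpm=(-G)\cup\{0\}\cup G$ is the set of \emph{signed tropical numbers}. Two convexities on $\Tpm^n$ extend the one on $\T^n$. The \emph{TO-convexity} of Loho and V\'egh~\cite{LV} is generated by open tropical halfspaces, and the \emph{TC-convexity} of Loho and Skomra~\cite{LS} by closed ones. The second class of sets is the larger one. It contains the signed tropicalizations of convex sets over Puiseux series and the linear spaces of oriented valuated matroids~\cite{LS}; see~\cite{ORS} for recent work on the latter. In this paper ``convex'' means TC-convex.

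Our subject is \emph{hemispaces}, the convex sets with convex complement. In ordinary convexity they were described in terms of the lexicographic order by Mart\'{\i}nez-Legaz and Singer~\cite{MLS}. For the real orthant $\T^n$, Briec and Horvath~\cite{BH} showed that the closure of a hemispace is a closed halfspace. Katz, Nitica and Sergeev~\cite[Theorems 4.7 and 4.23]{KNS} then characterized all hemispaces of $\T^n$ by means of generators, indexed by a matrix that satisfies a rank-one condition. Ehrmann et al.~\cite{EHN} described and counted the ways in which the faces of the boundary can be shared between two complementary hemispaces. Allamigeon et al.~\cite{AFGKL} showed that each hemispace of $\T^n$ is a finite intersection of halfspaces with infinitesimally perturbed coefficients.

Less is known in $\Tpm^n$. Hemispaces are the main tool of the separation theory of Loho and Skomra~\cite{LS}, who proved that every convex set is an intersection of hemispaces and that every non-trivial hemispace lies between an open halfspace and its closure. They also obtained some information on the boundary, which they present as a partial generalization of the results for the orthant. Maxwell and Smith~\cite{MS} related TO-hemispaces to hemispaces over ordered fields. To our knowledge, no full description of the hemispaces of $\Tpm^n$ has been given.

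We give such a description in Theorem~\ref{t:main}. It states that a set is a hemispace if and only if it has the form
\[
\{x\mid a_0\oplus a_1x_1\oplus\dots\oplus a_nx_n \text{ is positive}\},
\]
where the coefficients are signed elements of an ordered group $\Gamma\supseteq G$, and where a tie between leading terms of opposite signs is decided by the coset of their modulus in $\Gamma/G$. The TO-hemispaces are those for which no tie can occur. The theorem holds for every $G$, for any set of coordinates (vectors being finitely supported), and with any of the coordinates required to be nonnegative. It also contains a matrix criterion, which for the real orthant is the theorem of~\cite{KNS}. For the real space $\Tpm^n$ we deduce a bijection between hemispaces and explicit lexicographic data (Theorem~\ref{t:lex}). For instance, a closed halfspace whose inequality involves $k=1,2,3,4$ variables and a constant term is the closure of exactly $2,10,64,532$ hemispaces, respectively.

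Two further results complement this. Theorem~\ref{t:semimodule} describes the hemispaces of an arbitrary semimodule over $\T$, with no freeness or finiteness assumption. Theorem~\ref{t:cara} shows that the Carath\'eodory number of $\Tpm^n$ is $2^n$; the bounds known to us from~\cite{LS} are $2^n$ from below and $n2^n+1$ from above.

The proof of the characterization runs as follows. As in~\cite{KNS}, we homogenize and record in a matrix how the hemispace cuts the two-dimensional coordinate planes. This matrix determines the hemispace. The new feature is that a coordinate taking both signs indexes both a row and a column, and that the sections by different orthants are tied together by a transitivity condition. We turn the matrix into a digraph with signed arcs, on which $G$ acts, and show that no closed walk contains arcs of both signs. The strongly connected components of this digraph then generate $\Gamma$. The combinatorial prototype of this step is the theorem of Han~\cite{Han} that the relations which are transitive and have transitive complement are the bipartitional relations of Foata and Zeilberger~\cite{FZ}.

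The material is arranged as follows. Section~\ref{s:prel} recalls signed tropical convexity and introduces halfspaces over an extension of $G$. Section~\ref{s:conical} treats homogenization and the matrix of a conical hemispace. Section~\ref{s:hemi} contains the main theorem, the normal form, and the result on semimodules. Section~\ref{s:hull} is devoted to the Carath\'eodory number.

\section{Preliminaries}\label{s:prel}

The set $\Tpm$ carries the obvious order, product, sign and modulus $|\cdot|$. In the real case it is $\R$ with the usual ones. We abbreviate the signs $\pm1$ to $\pm$ and write $[n]=\{1,\dots,n\}$.

Fix a set $N$, possibly infinite, and a subset $N_+\subseteq N$. Our ambient space is
\[
X:=\{x\in\Tpm^N\mid x\text{ has finite support, and } x_i\ge0\text{ for } i\in N_+\}.
\]
Thus $X=\T^n$ if $N_+=N=[n]$, and $X=\Tpm^n$ if $N=[n]$ and $N_+=\emptyset$. We put $\hX:=\T\times X$ and give the new coordinate the index $0$. The indices in $N_+\cup\{0\}$ are called \emph{one-sided}, and the others \emph{two-sided}. The unit vectors are denoted by $e^i$.

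\subsection{Signed tropical convex sets}

The \emph{left sum}~\cite{LS} of $\alpha,\beta\in\Tpm$ is $\alpha\ls\beta:=\alpha$ if $|\alpha|\ge|\beta|$, and $\alpha\ls\beta:=\beta$ otherwise. It is applied to vectors coordinatewise, it is associative, and scalars distribute over it. We have $x\ls y=y\ls x$ unless $x_i=-y_i\neq0$ for some $i$. When there is no such $i$ we write $x\oplus y$ for the left sum, and $x\ominus y$ stands for $x\oplus(-y)$.

\begin{definition}\label{d:convex}
A set $\cC\subseteq X$ is \emph{convex} if the following hold.
\begin{enumerate}[(a)]
\item If $x,y\in\cC$ and $\lambda,\mu\in\T$ satisfy $\lambda\oplus\mu=1$, then $\lambda x\ls\mu y\in\cC$.
\item If $x,y\in\cC$ differ only in the sign of the $k$th coordinate, then $\cC$ contains every $z$ with $|z_k|\le|x_k|$ and $z_i=x_i$ for $i\ne k$.
\end{enumerate}
It is \emph{TO-convex} if, for $x,y,\lambda,\mu$ as in (a), it contains every $z$ such that $|z_i|\le|\lambda x_i|$ when $\lambda x_i=-\mu y_i$, and $z_i=\lambda x_i\ls\mu y_i$ otherwise. A set $\cH\subseteq X$ is a \emph{hemispace} (resp.\ a \emph{TO-hemispace}) if $\cH$ and $X\setminus\cH$ are convex (resp.\ TO-convex).
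\end{definition}

Conditions (a) and (b) are the description of TC-convexity by weighted left sums and local elimination given in~\cite[Section 3]{LS}. Clearly TO-convex sets are convex, and in $\T^n$ both notions reduce to tropical convexity. The smallest convex set containing $Y$ is denoted by $\conv(Y)$.

\subsection{Halfspaces over an extension}

Let $\Gamma$ be a totally ordered abelian group containing $G$ as an ordered subgroup. A \emph{pair} $(a,\delta)$ over $\Gamma$ consists of coefficients $a_i\in(-\Gamma)\cup\{0\}\cup\Gamma$, for $i\in N\cup\{0\}$, with $a_0\ne0$, and a map $\delta\colon\Gamma\to\{+,-\}$ that is constant on each coset of $G$.

For $x\in\hX$ let $m(x):=\max_i|a_ix_i|$. If $m(x)\neq0$, the terms $a_ix_i$ of modulus $m(x)$ are called \emph{leading}, and we put
\[
c_{a,\delta}(x):=
\begin{cases}
\text{the sign of the leading terms}&\text{if they all have the same sign},\\
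\delta(m(x))&\text{otherwise.}
\end{cases}
\]
Equivalently, if $p$ and $q$ are the largest moduli of a positive and of a negative term ($0$ if there is none), then
\begin{equation}\label{e:pq}
c_{a,\delta}(x)=+\iff p>q,\ \text{ or }\ p=q\text{ and }\delta(p)=+.
\end{equation}
We define $\cH(a,\delta):=\{x\in X\mid c_{a,\delta}(1,x)=+\}$.

\begin{proposition}\label{p:suff}
The set $\cH(a,\delta)$ is a hemispace. If the non-zero $|a_i|$ lie in distinct cosets of $G$, then it is a TO-hemispace.
\end{proposition}

\begin{proof}
Write $c=c_{a,\delta}$, and note that $c(\lambda x)=c(x)$ for $\lambda\in G$. Let $x,y\in\hX$ satisfy $x_0,y_0\ne0$ and $c(x)=c(y)$. If $m(x)\ne m(y)$, then $x\ls y$ has the same leading terms as $x$ or as $y$, so $c(x\ls y)=c(x)$. Suppose that $m(x)=m(y)$ and let $s=\delta(m(x))$. For each of $x$, $y$ and $x\ls y$, the value of $c$ is $s$ exactly when some leading term has sign $s$. The leading terms of $x\ls y$ include those of $x$ and are among those of $x$ and $y$, so again $c(x\ls y)=c(x)$. Since $(1,\lambda u\ls\mu v)=\lambda(1,u)\ls\mu(1,v)$ when $\lambda\oplus\mu=1$, both $\cH(a,\delta)$ and its complement satisfy (a). They satisfy (b) because, by~\eqref{e:pq}, $c$ is a non-decreasing function of each term.

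Now let the cosets be distinct, and take $x,y$ as above with $m(x)\ge m(y)$, say. Then $x$ has a single leading term $a_kx_k$. If $|y_k|=|x_k|$, then $a_ky_k$ is the leading term of $y$, so $y_k=x_k$. Hence every $z$ obtained from $x$ and $y$ as in the definition of TO-convexity has $z_k=x_k$ and $m(z)=m(x)$. Its only leading term is $a_kx_k$, and $c(z)=c(x)$.
\end{proof}

\section{Conical hemispaces}\label{s:conical}

\subsection{Homogenization}

It is convenient to treat two complementary cones as the fibres of one map.

\begin{definition}
A \emph{sign function} is a map $c\colon\hX\to\{+,-\}$ such that
\begin{enumerate}[(S1)]
\item $c(\lambda x)=c(x)$ for all $x\in\hX$ and $\lambda\in G$;
\item $c(x\ls y)\in\{c(x),c(y)\}$ for all $x,y\in\hX$;
\item both fibres of $c$ satisfy condition (b) of Definition~\ref{d:convex}.
\end{enumerate}
\end{definition}

The next result is the signed counterpart of~\cite[Theorem 4.5]{KNS}.

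\begin{proposition}\label{p:hom}
Let $\cH\subseteq X$ be a hemispace. For $\eta\in G$ and $x\in X$, put $c_\cH(\eta,x):=+$ if $\eta^{-1}x\in\cH$, and $c_\cH(\eta,x):=-$ otherwise. Then $c_\cH(\eta,x)$ is constant for all sufficiently small $\eta\in G$. If $c_\cH(0,x)$ is defined as this constant, then $c_\cH$ is a sign function.
\end{proposition}

\begin{proof}
For $\lambda<\mu<\nu$ in $G$ we have $\mu x=\lambda x\ls(\mu\nu^{-1})(\nu x)$. So $\{\lambda\in G\mid\lambda x\in\cH\}$ and its complement are both intervals of $G$, which gives the first claim.

For vectors with non-zero coordinate $0$, (S1) is clear, and (S2) and (S3) restate the convexity of $\cH$ and $X\setminus\cH$. In general, replace every vanishing coordinate $0$ by the same sufficiently small $\eta$. This does not change the values of $c_\cH$ involved, and it gives (S1) and (S3). It also gives (S2), because $(\eta,x)\ls(\eta,y)=(\eta,x\ls y)$, and because for $\eta\le\lambda$ the left sums of $(\lambda,y)$ with $(\eta,x)$ and with $(0,x)$ coincide, in either order.
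\end{proof}

\begin{lemma}\label{l:inert}
Let $c$ be a sign function and $k$ a two-sided index with $c(e^k)=c(-e^k)$. Then $c(x)$ does not depend on $x_k$.
\end{lemma}

\begin{proof}
Put $s=c(e^k)$. Let $x$ and $y$ differ only in coordinate $k$, with $c(x)=s$, and take $t\in G$ with $t\ge|x_k|,|y_k|$. By (S1) and (S2), $c$ takes the value $s$ at $(te^k)\ls x$ and at $(-te^k)\ls x$. These vectors differ only in the sign of coordinate $k$, so $c(y)=s$ by (S3).
\end{proof}

\subsection{On the matrix of a conical hemispace}

An \emph{orientation} is a family $\eps_k\in\{+,-,0\}$, $k\in N\cup\{0\}$, with $\eps_k\ne0$ for all one-sided $k$. Given an orientation, we put $f^k:=\eps_ke^k$ and
\[
I:=\{k\mid\eps_k\ne0,\ f^k\in\hX\},\qquad J:=\{k\mid\eps_k\ne0,\ -f^k\in\hX\}.
\]
Thus $I\cap J$ consists of the two-sided $k$ with $\eps_k\neq0$, and each one-sided index lies in exactly one of $I$ and $J$. Products of subsets of $G$ are taken elementwise.

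\begin{definition}\label{d:adm}
A family $\Sigma$ of subsets $\Sigma^+_{ij},\Sigma^-_{ij}\subseteq G$, for $i\in I$ and $j\in J$, is an \emph{admissible matrix} for $\eps$ if the following hold.
\begin{enumerate}[(A)]
\item For $i\ne j$, the set $\Sigma^+_{ij}$ is downward closed (possibly empty) and $\Sigma^-_{ij}=G\setminus\Sigma^+_{ij}$. For $i\in I\cap J$, we have $\Sigma^+_{ii}=\{\lambda\mid\lambda\le1\}$ and $\Sigma^-_{ii}=\{\lambda\mid\lambda\ge1\}$.
\item (Transitivity) $\Sigma^+_{ij}\Sigma^+_{jk}\subseteq\Sigma^+_{ik}$ and $\Sigma^-_{ij}\Sigma^-_{jk}\subseteq\Sigma^-_{ik}$ for $i\in I$, $j\in I\cap J$ and $k\in J$.
\item (Rank one) $\Sigma^+_{ij}\Sigma^+_{i'j'}\cap\Sigma^-_{ij'}\Sigma^-_{i'j}=\emptyset$ for $i,i'\in I\setminus J$ and $j,j'\in J\setminus I$.
\end{enumerate}
A vector $x\in\hX$ is \emph{$\Sigma$-positive} if there is an index $i$ with $\eps_ix_i>0$ such that
\begin{equation}\label{e:win}
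|x_j|\,|x_i|^{-1}\in\Sigma^+_{ij}\quad\text{for all $j$ with }\eps_jx_j<0.
\end{equation}
\end{definition}

Let $c$ be a sign function. Put $\eps_k:=0$ if $k$ is as in Lemma~\ref{l:inert}, and $\eps_k:=c(e^k)$ otherwise. Then $c(f^i)=+$ for $i\in I$ and $c(-f^j)=-$ for $j\in J$. The \emph{matrix of $c$} has the diagonal entries prescribed in (A), and for $i\neq j$ the entries
\[
\Sigma^{\pm}_{ij}:=\{\lambda\in G\mid c(f^i\ominus\lambda f^j)=\pm\}.
\]

\begin{proposition}\label{p:matrix}
The matrix $\Sigma$ of a sign function $c$ is admissible. If $x\in\hX$ and $\eps_kx_k\ne0$ for some $k$, then $c(x)=+$ if and only if $x$ is $\Sigma$-positive.
\end{proposition}

\begin{proof}
We use (S1) and (S2) without further mention.

(A) If $i\neq j$ and $\mu<\lambda$, then $f^i\ominus\mu f^j=f^i\oplus\mu\lambda^{-1}(f^i\ominus\lambda f^j)$. So $\lambda\in\Sigma^+_{ij}$ implies $\mu\in\Sigma^+_{ij}$.

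(B) If $j\in\{i,k\}$, this follows from (A). Otherwise, for $\lambda,\mu\in G$ consider $x=f^i\ominus\lambda f^j$ and $y=\lambda(f^j\ominus\mu f^k)$. We have
\[
x\ls y=\bigl(f^i\ls(-\lambda\mu f^k)\bigr)\ominus\lambda f^j,\qquad
y\ls x=\bigl((-\lambda\mu f^k)\ls f^i\bigr)\oplus\lambda f^j.
\]
Let $\lambda\in\Sigma^+_{ij}$ and $\mu\in\Sigma^+_{jk}$, so that $c(x\ls y)=+$. As $c(-\lambda f^j)=-$, the first identity forces $c(f^i\ls(-\lambda\mu f^k))=+$. This means $\lambda\mu\in\Sigma^+_{ik}$, also when $i=k$. In the same way, if $\lambda\in\Sigma^-_{ij}$ and $\mu\in\Sigma^-_{jk}$, then the second identity forces $c((-\lambda\mu f^k)\ls f^i)=-$, that is, $\lambda\mu\in\Sigma^-_{ik}$.

(C) We use the argument of~\cite{KNS}. Suppose that $\lambda\lambda'=\mu\mu'$, where $\lambda\in\Sigma^+_{ij}$, $\lambda'\in\Sigma^+_{i'j'}$, $\mu\in\Sigma^-_{ij'}$ and $\mu'\in\Sigma^-_{i'j}$. With $\nu=\lambda/\mu'=\mu/\lambda'$ we have
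\[
(f^i\ominus\lambda f^j)\oplus\nu(f^{i'}\ominus\lambda'f^{j'})=(f^i\ominus\mu f^{j'})\oplus\nu(f^{i'}\ominus\mu'f^j).
\]
The value of $c$ is $+$ on the left and $-$ on the right, a contradiction.

For the last statement we may assume, by Lemma~\ref{l:inert}, that $x_k=0$ whenever $\eps_k=0$. If $i$ is as in~\eqref{e:win}, then $x$ is the sum of the vectors $x_ie^i\oplus x_je^j$ with $\eps_jx_j<0$ and the vectors $x_ke^k$ with $\eps_kx_k>0$. All of them have the value $+$, so $c(x)=+$. If $x$ is not $\Sigma$-positive, then for each $i$ with $\eps_ix_i>0$ there is $j$ with $\eps_jx_j<0$ and $c(x_ie^i\oplus x_je^j)=-$. Now $x$ is the sum of these vectors and the vectors $x_je^j$ with $\eps_jx_j<0$, so $c(x)=-$.
\end{proof}

\subsection{Realization of admissible matrices}

Fix an admissible matrix $\Sigma$. We define a digraph with signed arcs on the node set $(I\cup J)\times G$. For distinct nodes $u=(i,s)$ and $v=(j,t)$ with $i\in I$ and $j\in J$, we draw
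\[
u\pa v\ \text{ if } t/s\in\Sigma^+_{ij},\qquad v\na u\ \text{ if } t/s\in\Sigma^-_{ij}.
\]
By (A), exactly one of these two arcs is present; we call this the \emph{dichotomy} for $(u,v)$. By (B), two arcs $u\to v\to w$ of the same sign with $u\ne w$ give an arc $u\to w$ of that sign. The group $G$ acts on the digraph by $\lambda(i,s):=(i,\lambda s)$, preserving signs. A node is called two-sided if its index is two-sided.

\begin{lemma}\label{l:walk}
\begin{enumerate}[(i)]
\item All arcs of a closed walk have the same sign.
\item If there is a walk from $u$ to $\lambda u$, then $\lambda\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first treat simple cycles. Suppose that some simple cycle has arcs of both signs, and take a shortest one. By the dichotomy its length is not $2$. By transitivity and minimality its signs alternate. So it begins with $u\pa v\na u'\pa v'$, where the four nodes are distinct. An arc $u\pa v'$ would give a shorter such cycle. Hence $v'\na u$, and we have a cycle
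\[
u\pa v\na u'\pa v'\na u .
\]
Suppose that $u$ is two-sided. Then $u'\pa u$ or $u\na u'$. By transitivity we get $u'\pa v$ or $v'\na u'$, respectively, and both violate the dichotomy. Suppose that $v$ is two-sided. Then $v\pa v'$ or $v'\na v$, which gives $u\pa v'$ or $v'\na u'$, again violating the dichotomy. By symmetry $u'$ and $v'$ are not two-sided either. Writing $u=(i,s)$, $v=(j,t)$, $u'=(i',s')$ and $v'=(j',t')$, we find that $tt'/(ss')$ lies in $\Sigma^+_{ij}\Sigma^+_{i'j'}\cap\Sigma^-_{ij'}\Sigma^-_{i'j}$, contrary to (C).

Now suppose that a closed walk has arcs of both signs. Each of its arcs lies on a simple cycle, so some node $u$ lies on a positive and on a negative simple cycle. By transitivity there are nodes $v,w$ with $u\pa v\pa u$ and $u\na w\na u$. They are two-sided, and $v\neq w$ by the dichotomy. If $v\pa w$, then $u\pa w$, which is incompatible with $w\na u$. Otherwise $w\na v$, so $u\na v$, which is incompatible with $v\pa u$.

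(ii) Let $u=(i,s)$ and suppose that $\lambda>1$. If all arcs of the walk have the same sign, then $i\in I\cap J$, and (B) gives $\lambda\in\Sigma^+_{ii}$ or $\lambda^{-1}\in\Sigma^-_{ii}$, which is false. So both signs occur. Let $w\to\lambda u$ be the last arc; by the case just treated, $w\ne u$. By (A) there is an arc $w\to u$ of the same sign. Using it in place of the last arc, we obtain a closed walk that contradicts (i).
\end{proof}

We need the following standard fact~\cite[Chapter III]{Fuchs}. If $Q$ is a subsemigroup of a torsion-free abelian group and $1\notin Q$, then the group has a compatible total order in which all elements of $Q$ are greater than $1$.

\begin{theorem}\label{t:real}
For every admissible matrix $\Sigma$ there is a pair $(a,\delta)$, over some extension $\Gamma$ of $G$, with the following properties.
\begin{enumerate}[(i)]
\item $\sgn a_k=\eps_k$ for all $k$.
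\item A vector $x\in\hX$ with $m(x)\ne0$ is $\Sigma$-positive if and only if $c_{a,\delta}(x)=+$.
\item If $i$ is one-sided, then the coset $|a_i|G$ contains no $|a_j|$ with $j\ne i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By a component we mean a strongly connected component of the digraph. By Lemma~\ref{l:walk}(ii), $G$ acts freely on the set of components. Choose one component $K$ in each orbit, and let $\Gamma$ be the direct product of $G$ and the free abelian group with one generator $\omega_K$ for each chosen $K$. Put $\varphi(u):=\lambda\omega_K$ for $u\in\lambda K$. Then $\varphi(\lambda u)=\lambda\varphi(u)$, and $\varphi(u)=\varphi(v)$ exactly when $u$ and $v$ lie in the same component.

Let $Q\subseteq\Gamma$ be the semigroup generated by the elements $\lambda>1$ of $G$ and the quotients $\varphi(u)/\varphi(v)$, where $u\to v$ is an arc between different components. We claim that $1\notin Q$. Otherwise there is a non-empty finite family of such arcs whose quotients multiply to an element of $G$ that is at most $1$. Since the generators $\omega_K$ cancel, this family enters each orbit of components as often as it leaves it. So it splits into cyclic sequences $u_1\to v_1,\dots,u_r\to v_r$ with $\varphi(v_k)\in\varphi(u_{k+1})G$ for all $k$ modulo $r$. For at least one of these sequences, the product $\mu\in G$ of the quotients satisfies $\mu\le1$. Translating its arcs by elements of $G$, which does not change the quotients, we may assume that $\varphi(v_k)=\varphi(u_{k+1})$ for $k<r$. Then $\varphi(v_r)=\varphi(\mu^{-1}u_1)$, so there is a walk from $u_1$ through $v_1$ to $\mu^{-1}u_1$. Lemma~\ref{l:walk}(ii) gives $\mu=1$. But then $u_1$ and $v_1$ lie in the same component, a contradiction.

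Order $\Gamma$ totally so that all elements of $Q$ exceed $1$. This order extends that of $G$. Put $a_k:=\eps_k\varphi(k,1)$ for $k\in I\cup J$, and $a_k:=0$ otherwise, so that (i) holds. By Lemma~\ref{l:walk}(i), all arcs inside a component have the same sign. If the component of $u$ contains an arc, let $\delta(\varphi(u))$ be this sign, and let $\delta$ be $+$ elsewhere. Then $\delta$ is constant on cosets of $G$.

Let $i\in I$ and $j\in J$ be distinct, let $s,t\in G$, and apply the dichotomy to $u=(i,s)$ and $v=(j,t)$. If $u$ and $v$ lie in different components, the arc goes from the larger value of $\varphi$ to the smaller. If they lie in the same component, its sign is $\delta(\varphi(u))$. Hence
\[
t/s\in\Sigma^+_{ij}\iff |a_i|s>|a_j|t,\ \text{ or }\ |a_i|s=|a_j|t\text{ and }\delta(|a_i|s)=+.
\]
Comparing~\eqref{e:win} with~\eqref{e:pq}, we obtain (ii). Finally, a node on a closed walk is the head and the tail of arcs of the same sign, so it is two-sided. Therefore every other node forms a component by itself, which gives (iii).
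\end{proof}

\section{Signed tropical hemispaces}\label{s:hemi}

\subsection{Characterization of hemispaces}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $G$ be a totally ordered abelian group and let $X$ be as in Section~\ref{s:prel}. For a set $\cH\subseteq X$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\cH$ is a hemispace.
\item $\cH=\{x\in X\mid(1,x)\text{ is $\Sigma$-positive}\}$ for some orientation and some admissible matrix $\Sigma$.
\item $\cH=\cH(a,\delta)$ for some pair $(a,\delta)$ over an extension of $G$.
\end{enumerate}
Moreover, $\cH$ is a TO-hemispace if and only if (iii) holds with the non-zero $|a_i|$ in distinct cosets of $G$.
\end{theorem}

\begin{proof}
Propositions~\ref{p:hom} and~\ref{p:matrix} show that (i) implies (ii), Theorem~\ref{t:real} shows that (ii) implies (iii), and Proposition~\ref{p:suff} shows that (iii) implies (i). The last proposition also gives the ``if'' part of the final statement.

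Let $\cH$ be a TO-hemispace, and let $(a,\delta)$ be given by Theorem~\ref{t:real} for the matrix of $c_\cH$. By Proposition~\ref{p:matrix},
\begin{equation}\label{e:agree}
c_\cH(x)=c_{a,\delta}(x)\quad\text{for all }x\in\hX\text{ with }m(x)\ne0.
\end{equation}
Suppose that $|a_i|=\lambda|a_j|\neq0$ with $i\ne j$ and $\lambda\in G$. By Theorem~\ref{t:real}(iii), $i$ and $j$ are two-sided. Put $s=\delta(|a_i|)$, and consider $y=f^i\ominus\lambda f^j$ and $z=-s(f^i\oplus\lambda f^j)$ as vectors of $X$. By~\eqref{e:agree}, $c_\cH(0,y)=c_\cH(0,-y)=s$ and $c_\cH(0,z)=-s$. So for large $\nu\in G$ one of the sets $\cH$ and $X\setminus\cH$ contains $\nu y$ and $-\nu y$ but not $\nu z$. This set is not TO-convex, a contradiction.
\end{proof}

The $(P,R)$-decompositions of~\cite{KNS} have the following signed version.

\begin{corollary}\label{c:PR}
Let $\cH\subseteq X$ be a hemispace. Let $P$ be the set of points of $\cH$ with at most one non-zero coordinate. Let $R$ be the set of $r\in X$ with at most two non-zero coordinates such that $\lambda r\in\cH$ for all sufficiently large $\lambda\in G$. Then
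\[
\cH=\{p\ls r^1\ls\dots\ls r^k\mid p\in\conv(P),\ k\ge0,\ r^1,\dots,r^k\in R\}.
\]
\end{corollary}

\begin{proof}
Since $c_\cH(0,r)=+$ for $r\in R$, the inclusion $\supseteq$ follows from (S2). Let $x\in\cH$, and choose $i$ as in~\eqref{e:win} for $(1,x)$. For each $l$ in the support of $(1,x)$, keep the coordinates $i$ and $l$ of $(1,x)$ and set the others to zero. The resulting vectors are $\Sigma$-positive, and their sum is $(1,x)$. Each has the form $(1,p)$ with $p\in P$ or $(0,r)$ with $r\in R$, and the first form occurs for $l=0$.
\end{proof}

\begin{remark}
For $X=\T^n$ we have $I\cap J=\emptyset$, so (B) is void. In the real case, (C) is then the rank-one condition of~\cite{KNS}, whose sets $\sigma^{(-)}_{ij}$ and $\sigma^{(+)}_{ij}$ are $\Sigma^+_{ij}\cup\{0\}$ and $\Sigma^-_{ij}\cup\{+\infty\}$. The $\Sigma$-positive vectors are the non-null vectors of the cone generated by the $e^i$, $i\in I$, and the $e^i\oplus\lambda e^j$, $\lambda\in\Sigma^+_{ij}$. So the equivalence of (i) and (ii) specializes to the main theorem of that paper. Theorem~\ref{t:real} adds that the matrix is induced by the genuine rank-one matrix $(|a_i|/|a_j|)$ over $\Gamma$.

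At the other extreme, for $X=\Tpm^n$ only the index $0$ is one-sided. Then (C) is void, and transitivity is the whole obstruction.
\end{remark}

\subsection{The lexicographic normal form}

In this subsection $N_+=\emptyset$. A pair $(a,\delta)$ is \emph{reduced} if, for every $i\ne0$ with $a_i\ne0$, we have $|a_i|\notin|a_0|G$ and $\lambda|a_i|>|a_0|$ for some $\lambda\in G$.

\begin{proposition}\label{p:unique}
Every hemispace is given by a reduced pair. Two reduced pairs $(a,\delta)$ and $(a',\delta')$ give the same hemispace if and only if
\begin{enumerate}[(i)]
\item $\sgn a_i=\sgn a'_i$ for all $i$;
\item $|a_i|\ge\lambda|a_j|\iff|a'_i|\ge\lambda|a'_j|$ for all $i,j$ and all $\lambda\in G$;
\item $\delta(|a_i|)=\delta'(|a'_i|)$ whenever $a_i\neq0$ and $|a_i|G$ contains some $|a_j|$ with $j\ne i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a hemispace $\cH$, take the pair that Theorem~\ref{t:real} attaches to the matrix of $c_\cH$. Let $i\ne0$ and $a_i\ne0$. Then $|a_i|\notin|a_0|G$. For one of the vectors $y=\pm e^i$ of $X$ we have $c_\cH(0,y)=-\sgn a_0$. Hence $c_{a,\delta}(\eta,y)=-\sgn a_0$ for small $\eta\in G$, which requires $|a_i|>\eta|a_0|$. So the pair is reduced.

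Conditions (i)--(iii) determine the leading terms, their signs and the outcome of each tie, so they are sufficient.

Conversely, let $\cH=\cH(a,\delta)$ with $(a,\delta)$ reduced. We recover the data in (i)--(iii) from $c=c_\cH$. If $m(0,x)\neq0$, then $\eta|a_0|<m(0,x)$ for small $\eta$, so~\eqref{e:agree} holds. If $a_i=0$, then $c$ does not depend on $x_i$. Therefore $(\sgn a_i)_i$ is the orientation of $c$. For distinct $i,j\in N$ with $a_i,a_j\neq0$, the values of $c$ at $f^i\ominus\lambda f^j$ and at $\lambda f^j\ominus f^i$ are
\[
(+,-)\ \text{ if }|a_i|>\lambda|a_j|,\qquad(-,+)\ \text{ if }|a_i|<\lambda|a_j|,\qquad\bigl(\delta(|a_i|),\delta(|a_i|)\bigr)\ \text{ if }|a_i|=\lambda|a_j|.
\]
If one of $i,j$ is $0$, then equality cannot occur. Exactly one of the two vectors then belongs to $\hX$, and its value decides the comparison.
\end{proof}

In the real case the group $\Gamma$ can be eliminated.

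\begin{definition}\label{d:lex}
A \emph{lexicographic system} consists of
\begin{enumerate}[(i)]
\item a sequence $L_1,\dots,L_h$ of disjoint non-empty subsets of $\{0,\dots,n\}$, the \emph{levels}, with $0\in L_h$;
\item non-zero real weights $w_i$ for $i\in L_1\cup\dots\cup L_h$, with $\max_{i\in L_r}|w_i|=1$ for each $r$;
\item an ordered partition of each level into \emph{blocks}, one of all these blocks being $\{0\}$;
\item a sign $\delta_B$ for each block $B$ with at least two elements.
\end{enumerate}
It defines a subset of $\Tpm^n=\R^n$ as follows. Given $x$, put $x_0=1$ and take the first level on which $x$ does not vanish. Retain the indices of this level at which $|w_ix_i|$ is largest. Among them, retain those in the first block $B$ that contains any. Then $x$ belongs to the set if all retained terms $w_ix_i$ are positive, or if they have both signs and $\delta_B=+$.
\end{definition}

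\begin{theorem}\label{t:lex}
In the real case, Definition~\ref{d:lex} gives a bijection between the lexicographic systems and the hemispaces of $\Tpm^n$. The TO-hemispaces correspond to the systems all of whose blocks are singletons.
\end{theorem}

\begin{proof}
Given a system, let $\Gamma=\Z\times G\times\Z$ with the lexicographic order, $G$ being the middle factor. If $i$ lies in the $b$th block $B$ of $L_r$, put $a_i:=\sgn(w_i)\,(-r,|w_i|,-b)$, and let $\delta$ be $\delta_B$ on $|a_i|G$ when $\delta_B$ is defined. Put $a_i:=0$ for the remaining $i$, and $\delta:=+$ elsewhere. This pair is reduced, and the system defines $\cH(a,\delta)$, which is a hemispace.

Two indices $i,j$ with $a_i,a_j\neq0$ lie in the same level exactly when the comparison of $|a_i|$ with $\lambda|a_j|$ depends on $\lambda$. If it does not, it gives the order of their levels. If it does, it changes at $\lambda=|w_i/w_j|$, and its outcome there gives the relative position of their blocks. So by Proposition~\ref{p:unique} different systems define different hemispaces.

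Conversely, let $(a,\delta)$ be a reduced pair over some $\Gamma$. The elements of $\Gamma$ lying between two elements of $G$ form a convex subgroup $O$. The standard part $\st(\gamma):=\sup\{\lambda\in G\mid\lambda\le\gamma\}$ is an order-preserving homomorphism $O\to G$ that fixes $G$. Group the indices with $a_i\ne0$ into levels according to the class of $|a_i|$ in $\Gamma/O$, in decreasing order. Let $\beta_r$ be the largest $|a_i|$ in $L_r$, and for $i\in L_r$ write $a_i=\beta_rw_i\theta_i$ with $w_i\in\R\setminus\{0\}$ and $\st(\theta_i)=1$. Split each level into blocks according to the value of $\theta_i$, in decreasing order. Two indices lie in the same block exactly when their $|a_i|$ lie in the same coset of $G$; let $\delta_B$ be the value of $\delta$ on that coset. As the pair is reduced, $0$ lies in the last level and forms a block by itself. The non-zero moduli $|a_ix_i|$ are compared first by level, then by $|w_ix_i|$, and then by $\theta_i$. So this system defines $\cH(a,\delta)$.

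Finally, if all blocks are singletons we get a TO-hemispace by Proposition~\ref{p:suff}. Conversely, for a TO-hemispace the pair used in the proof of Theorem~\ref{t:main} is reduced and has distinct cosets, so the blocks of its system are singletons.
\end{proof}

A vector $w\in\R^{n+1}$ with $(w_1,\dots,w_n)\neq0$ defines an open halfspace $\{p>q\}$ and a closed halfspace $\{p\ge q\}$, where $p$ and $q$ are as in~\eqref{e:pq} for the terms $w_0,w_1x_1,\dots,w_nx_n$. The second set is the closure of the first~\cite[Section 2.1]{LS}. A system with $L_1=\{0\}$ defines $\emptyset$ or $\Tpm^n$. Any other system defines a set lying between the open and the closed halfspace given by the weights of $L_1$. This recovers the theorem of Loho and Skomra, and the remaining data determine the whole boundary.

\begin{corollary}\label{c:count}
Let $w_0\ne0$, and let exactly $k\ge1$ of $w_1,\dots,w_n$ be non-zero. The closed halfspace defined by $w$ is the closure of exactly
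\[
k!\,[t^k]\,\frac1{(3+t-2e^t)^2}
\]
hemispaces of $\Tpm^n$, where $[t^k]$ extracts the coefficient of $t^k$. Among them, $(k+1)!$ are TO-hemispaces.
\end{corollary}

\begin{proof}
The closed halfspace of any vector $w'$ is itself given by a system whose first level is the support of $w'$, with weights proportional to $w'$. Indeed, put the non-zero indices of this support into one block with sign $+$. Place $\{0\}$ before this block if $w'_0>0$, after it if $w'_0<0$, and in a second level with weight $1$ if $w'_0=0$. So by Theorem~\ref{t:lex}, the closure of a non-trivial hemispace determines its first level and the weights on it.

In our case the first level contains $0$, so it is the only level. It remains to choose the sequences of blocks before and after $\{0\}$. A block with its sign has the exponential generating function $t+2(e^t-1-t)$, so a sequence of blocks has the generating function $(3+t-2e^t)^{-1}$. There are $(k+1)!$ choices with singleton blocks.
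\end{proof}

\begin{example}
Take $n=2$ and $w=(-1,1,1)$. Six of the ten hemispaces come from the orderings of $\{0\},\{1\},\{2\}$, and four have the block $\{1,2\}$. The order $\{0\},\{1,2\}$ with $\delta_{\{1,2\}}=+$ gives, in ordinary arithmetic,
\[
\{x\in\R^2\mid\max(x_1,x_2)>1,\ x_1+x_2\ge0\}.
\]
This hemispace contains $(2,-2)$ and $(-2,2)$ but not the origin, so it is not TO-convex.
\end{example}

\subsection{Hemispaces in arbitrary semimodules}

Without signs, one can dispense with coordinates altogether. Let $\cM$ be any semimodule over $\T$, for instance a semimodule of functions on an infinite set. Convex sets and hemispaces of $\cM$ are defined by means of the points $\lambda x\oplus\mu y$ with $\lambda\oplus\mu=1$. A semimodule is \emph{totally ordered} if $x\oplus y\in\{x,y\}$ for all its elements $x,y$.

\begin{theorem}\label{t:semimodule}
A set $\cH\subseteq\cM$ is a hemispace if and only if $\cH=\{x\mid\psi(x)\oplus b\in D\}$, where $\psi$ is a linear map from $\cM$ to a totally ordered semimodule $\mathcal L$, $b\in\mathcal L$, and $D\subseteq\mathcal L$ is invariant under $G$.
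\end{theorem}

\begin{proof}
If $\lambda,\mu\in G$ and $\lambda\oplus\mu=1$, then $\psi(\lambda x\oplus\mu y)\oplus b$ is the sum of $\lambda(\psi(x)\oplus b)$ and $\mu(\psi(y)\oplus b)$, and so equals one of them. This gives the ``if'' part.

Conversely, the proof of Proposition~\ref{p:hom} gives a map $c$ on $\T\times\cM$ that satisfies (S1) and (S2), with $\oplus$ for $\ls$, and such that $\cH=\{x\mid c(1,x)=+\}$. On $\T\times\cM$, write $x\equiv y$ if $c(x\oplus z)=c(y\oplus z)$ for all $z$. By (S1) this is a congruence. Let $\mathcal L$ be the quotient semimodule; $c$ factors through it.

Suppose that $x\oplus y\not\equiv x$ and $x\oplus y\not\equiv y$. Then there are $z,w$ and signs $s,t$ with
\[
c(x\oplus y\oplus z)=s,\quad c(x\oplus z)=-s,\quad c(x\oplus y\oplus w)=t,\quad c(y\oplus w)=-t.
\]
Put $v=x\oplus y\oplus z\oplus w$. If $s=t$, then (S2) gives $c(v)=s$ from the first and third vectors, and $c(v)=-s$ from the second and fourth. If $s=-t$, it gives $c(v)=s$ from the first and fourth, and $c(v)=-s$ from the second and third. Both are impossible, so $\mathcal L$ is totally ordered. It remains to take for $\psi(x)$ the class of $(0,x)$, for $b$ the class of $(1,0)$, and for $D$ the set of classes on which $c$ is $+$.
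\end{proof}

\section{Signed tropical convex hulls}\label{s:hull}

In this section $X=\Tpm^n$ with $n\ge1$, and $G$ is arbitrary. For a finite non-empty set $W$ of vectors put $M_j:=\max_{w\in W}|w_j|$. Let $z$ satisfy $|z_j|\le M_j$ for all $j$. A \emph{corner} of $z$ is a vector $v$ such that $|v_j|=M_j$ for all $j$, and $v_j=z_j$ whenever $|z_j|=M_j$. We say that $W$ \emph{captures} $z$ if $z$ satisfies these bounds and every corner of $z$ is a left sum of elements of $W$.

The next lemma is essentially the description of convex hulls by faces of boxes in~\cite[Section 3]{LS}. We include a proof valid for all $G$.

\begin{lemma}\label{l:capture}
Let $Y\subseteq\Tpm^n$. Then $z\in\conv(Y)$ if and only if $(1,z)$ is captured by a finite set of vectors $\lambda(1,y)$, with $y\in Y$ and $\lambda\in G$, in which the largest $\lambda$ is $1$.
\end{lemma}

\begin{proof}
By (a) and induction, a left sum of such vectors has the form $\lambda(1,v)$ with $v\in\conv(Y)$. So if $(1,z)$ is captured, all its corners lie in $\{1\}\times\conv(Y)$. Applying (b) to one coordinate at a time, we get $z\in\conv(Y)$.

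For the converse it suffices to show that the captured points, which include those of $Y$, form a convex set. Capturing is preserved by scaling. Suppose that $W$ captures $z$ and $W'$ captures $z'$, with bounds $M$ and $M'$. Let $v''$ be a corner of $z\ls z'$ for $W\cup W'$. If $M_j\ge M'_j$ and $|z_j|=M_j$, then $v''_j=z_j$. If $M'_j>M_j$ and $|z'_j|=M'_j$, then $v''_j=z'_j$. So there are corners $v$ of $z$ and $v'$ of $z'$ that agree with $v''$ where $M_j\ge M'_j$ and where $M'_j>M_j$, respectively. Then $v''=v\ls v'$, so $W\cup W'$ captures $z\ls z'$. This gives (a).

If $z$ and $z'$ differ only in the sign of one coordinate, then $W\cup W'$ captures $z=z\ls z'$ and $z'=z'\ls z$. Every corner of a point between $z$ and $z'$ is a corner of $z$ or of $z'$. This gives (b).
\end{proof}

The proof of the next lemma adapts the fact that a minimally unsatisfiable set of clauses has no non-trivial autarky; see Kullmann~\cite{Kul}.

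\begin{lemma}\label{l:extract}
Suppose that $W$ captures $z$ and $M\neq0$. Let $A=\{j\mid|z_j|<M_j\}$ and $F=\{j\mid|z_j|=M_j\ne0\}$. Then $z$ is captured by a subset of $W$ with the same bounds $M$, which has at most $|F|$ elements if $A=\emptyset$, and at most $2^{|A|}+|F|$ elements otherwise.
\end{lemma}

\begin{proof}
We build a subset $W'$ in steps, starting from $W'=\emptyset$. Let $D$ be the set of $j\in A\cup F$ such that $|w_j|=M_j$ for some $w\in W'$. We maintain the property that every corner of $z$ agrees on $D$ with a left sum of elements of $W'$, and we stop when $D=A\cup F$.

Suppose that $C:=(A\cup F)\setminus D$ is non-empty. For $w\in W$ let $T(w):=\{j\in C\mid|w_j|=M_j\}$. Say that $w$ \emph{fits} a corner $v$ if $T(w)\ne\emptyset$ and $w$ agrees with $v$ on $T(w)$. Every corner $v$ is fitted by some $w\in W$: write $v$ as a left sum and take the first term with $T(w)\neq\emptyset$. Let $W''\subseteq W$ be minimal such that every corner is fitted by one of its elements, and put $C':=\bigcup_{w\in W''}T(w)$. By minimality, each $w\in W''$ has a \emph{private} corner, fitted by no other element of $W''$. Which elements of $W''$ fit a corner depends only on its signs on $C'\cap A$. Hence $|W''|\le2^{|C'\cap A|}$.

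We claim that every corner $v$ agrees on $C'$ with a left sum of elements of $W''$. Suppose that we have such a left sum $y$, initially empty, which agrees with $v$ on the union $C_1$ of the sets $T(w)$ of its terms, and that $C_1\neq C'$. Pick $w^0\in W''$ with $T(w^0)\not\subseteq C_1$, and let $v^0$ be its private corner. The vector equal to $v^0$ on $C_1$ and to $v$ elsewhere is a corner, so some $w\in W''$ fits it. If $T(w)\subseteq C_1$, then $w$ fits $v^0$, so $w=w^0$, which is absurd. Thus $y\ls w$ agrees with $v$ on the strictly larger set $C_1\cup T(w)$. The claim follows by iteration.

The elements of $W'$ do not attain $M_j$ for $j\in C$. So we may replace $W'$ by $W'\cup W''$ and $D$ by $D\cup C'$, placing the terms from $W'$ first in each left sum.

The sets $C'$ from different steps are disjoint and non-empty. A step with $C'\cap A=\emptyset$ adds one vector, and there are at most $|F|$ such steps. The other steps add at most $\sum2^{|C'\cap A|}\le2^{|A|}$ vectors in total.
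\end{proof}

\begin{theorem}\label{t:cara}
For every $Y\subseteq\Tpm^n$, each point of $\conv(Y)$ lies in the convex hull of at most $2^n$ points of $Y$. The number $2^n$ cannot be lowered.
\end{theorem}

\begin{proof}
Let $W$ capture $(1,z)$ as in Lemma~\ref{l:capture}, and define $A$ and $F$ as in Lemma~\ref{l:extract}. Then $0\in F$ and $A\subseteq[n]$. By Lemma~\ref{l:capture} it suffices to capture $(1,z)$ by at most $2^n$ vectors of the same form.

Suppose that $F\ne\{0\}$, so that $|A|\le n-1$. We apply Lemma~\ref{l:extract}. If $A=\emptyset$, we need at most $n+1\le2^n$ vectors. Otherwise $n\ge2$, and we need at most
\[
2^{|A|}+n+1-|A|\le2^{n-1}+2\le2^n.
\]

Suppose that $F=\{0\}$. If $A=\emptyset$, then $z=0\in Y$. Otherwise delete the coordinate $0$ and apply Lemma~\ref{l:extract} to $z$. We obtain $W'\subseteq W$ with at most $2^n$ elements whose left sums, restricted to $[n]$, include all vertices of the box $\prod_{j\in[n]}[-M_j,M_j]$. Let $\mu\le1$ be the largest coordinate $0$ occurring in $W'$. Scaling by $\mu^{-1}$ can only enlarge the box, so $\mu^{-1}W'$ captures $(1,z)$.

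For the lower bound we use the cube $Y=\{1,-1\}^n$, as in~\cite{LS}. By (b), $0\in\conv(Y)$. Given $v\in Y$, take $\Gamma=G$, $a=(-1,-v_1,\dots,-v_n)$ and $\delta\equiv+$. Then $\cH(a,\delta)$ is convex and contains $Y\setminus\{v\}$ but not $0$. So all $2^n$ points are needed.
\end{proof}

\end{document}
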